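\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{subsection}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\e{\varepsilon}
\def\phi{\varphi}
\def\fg{{\mathfrak g}}
\def\fp{{\mathfrak p}}
\def\fm{{\mathfrak m}}
\def\fu{{\mathfrak u}}
\def\O{\mathcal O}
\def\D{\mathcal D}
\def\SW{{}^S W}
\def\hw{\widehat w}
\def\reg{\operatorname{reg}}
\def\Inv{\operatorname{Inv}}
\def\supp{\operatorname{supp}}

\begin{document}
\title[Kostant modules for maximal parabolics]
{Kostant modules for maximal parabolics:\\ a short uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boe and Hunziker showed that, for a maximal parabolic subalgebra of a simply
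laced simple Lie algebra, the Kostant modules in a regular block of category
$\O_S$ correspond to the connected subdiagrams of the Dynkin diagram through
the crossed node. This paper gives a short proof which treats all types at
once. Apart from the Kazhdan-Lusztig theorem and the Carrell-Peterson
criterion, it uses only elementary properties of roots and of the Bruhat
ordering.
\end{abstract}

\maketitle
\parskip=2pt

\section{Introduction}\label{S:Intro}

\subsection{}
Let $\fp=\fm\oplus\fu$ be the standard parabolic subalgebra of a complex
simple Lie algebra $\fg$ defined by a set $S$ of simple roots. Kostant
\cite{Kos} computed the $\fu$-cohomology of a finite-dimensional simple
$\fg$-module: it has one simple $\fm$-summand for each element of the poset
$\SW$ of shortest coset representatives. The same poset indexes the simple
modules $L_w$ in a regular block $\O_S^{\reg}$ of the parabolic category
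$\O_S$. One calls $L_w$ a \emph{Kostant module} if its cohomology is described
in the same way by an interval of $\SW$ with greatest element $w$.

Suppose that $\fg$ is simply laced and that $S$ omits a single simple root
$\a$. The main theorem of Boe and Hunziker \cite[Section~6.1]{BH} is a
bijection
$$
\left\{\begin{array}{c}\text{connected subdiagrams of the Dynkin diagram}\\
\text{containing $\a$, and the empty subdiagram}\end{array}\right\}
\leftrightarrow\{\text{Kostant modules in $\O_S^{\reg}$}\}.
$$
In geometric terms, every rationally smooth Schubert variety in the
generalized Grassmannian $G/P$ is a flag variety of a Levi subgroup. The
proof in \cite{BH} works through explicit lists of elements in types $A$ and
$D$, and uses a computer in type $E$.

\subsection{}
We give a proof that needs no case division, no computer and no induction on
the rank. It is easy to attach a Kostant module $L_{\phi(I)}$ to a subdiagram
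$I$ (see Section~\ref{S:Standard}). The difficulty is to recover $I$ from an
arbitrary Kostant module $L_w$, and we do this by an explicit rule:
\begin{quote}
\emph{among the inversions of $w$ in which $\a$ has coefficient one, take a
root $\theta$ of greatest height, and let $I$ be its support.}
\end{quote}
A count of the edges at one vertex of the Bruhat graph shows that $\theta$ is
dominant for $I\cap S$. This gives a factorization $w=\phi(I)u$. If $u\ne e$,
then $w$ covers two elements of $\SW$, which is impossible for a Kostant
module. The argument is given in Sections~\ref{S:Roots} and~\ref{S:Main}. It
uses no results from \cite{BH}.

\subsection{\it Earlier work.}
Kostant modules go back to Collingwood \cite{Col}, who treated regular blocks
for Hermitian symmetric pairs. On the geometric side, Brion and Polo
\cite{BrP} treated minuscule and cominuscule $G/P$.

We know of two other routes to the full theorem. Hong and Mok
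\cite[Prop.~3.7]{HM} used deformation theory to show that smooth Schubert
varieties in $G/P$ come from subdiagrams when $\a$ is long. To reach
rationally smooth varieties one must add Peterson's theorem \cite{CK} that
the two notions of smoothness agree in simply laced type. Richmond and
Slofstra \cite[Thm.~3.8]{RS} classified the rationally smooth Schubert
varieties of all generalized Grassmannians. Their work builds on the
factorization theorem of Billey and Postnikov \cite{BiP}, which is proved type
by type. These two classifications also cover diagrams that are not simply
laced, which we do not consider. Our proof depends on none of these results.

Two of our ingredients have precedents. The roots in which $\a$ has
coefficient one correspond to lines in $G/P$, and lines through a general
point are central to \cite{HM}. Lemma~\ref{SS:count} is essentially a special
case of Hultman's theorem that a rationally smooth Bruhat interval has no
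``broken rhombi'' \cite[Thm.~5.3]{Hul}, and it may be viewed as a
combinatorial form of the Peterson map of \cite{CK}. Gaetz and Gao \cite{GG}
compare the degrees of adjacent vertices of the Bruhat graph in much greater
generality. We prove the case we need directly. What is new here, as far as we
know, is the rule for $I$ and the deduction of the theorem from it.

\section{Notation and Preliminaries}\label{S:Prelim}

\subsection{\it Roots.}\label{SS:notation}
Throughout, $\fg$ is simply laced, with roots $\Phi$, positive roots $\Phi^+$,
simple roots $\Delta$ and Weyl group $W$. We write $\rho$ for the half sum of
$\Phi^+$ and normalize the inner product so that $(\b,\b)=2$ for $\b\in\Phi$.
Then $s_\b\lambda=\lambda-(\lambda,\b)\b$, and
$$
(\b,\b')\in\{-1,0,1\}\qquad\text{for roots $\b'\ne\pm\b$}.
$$
The \emph{support} $\supp\b$ of a root is the set of simple roots occurring
in it. It is connected in the Dynkin diagram $\D$, and the sum of the elements
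of any nonempty connected subset of $\Delta$ is a root. We identify
subdiagrams of $\D$ with subsets of $\Delta$. For $I\subset\Delta$ we have the
root subsystem $\Phi_I$, its Weyl group $W_I$, and the longest element $w_I$
of $W_I$, which is an involution with $w_I(I)=-I$.

Fix $\a\in\Delta$ and put $S=\Delta\smallsetminus\{\a\}$. The \emph{degree}
$\deg\b$ of a root is the coefficient of $\a$ in $\b$. Thus $\Phi_S$ consists
of the roots of degree zero, the set $\Phi(\fu)$ of roots of $\fu$ consists of
those of positive degree, and $W_S$ preserves degrees.

\subsection{\it Posets.}\label{SS:posets}
The following facts about the length function $l$ and the Bruhat ordering are
standard; see \cite[Chap.~2]{BB} and \cite{Hum}. For $y\in W$ and
$\b\in\Phi^+$,
\begin{equation}\label{E:down}
s_\b y<y\iff (y\rho,\b)<0 .
\end{equation}
The positive roots with this property form the \emph{inversion set}
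$\Inv(y)$, which has $l(y)$ elements. The shortest representatives of the
cosets $W_Iy$ form the set
$$
{}^IW=\{u\in W\mid (u\rho,\g)>0\text{ for all }\g\in I\}.
$$
We have $l(zu)=l(z)+l(u)$ for $z\in W_I$ and $u\in{}^IW$. If $u\in{}^IW$ and
$s$ is a simple reflection with $us<u$, then $us\in{}^IW$.

Let $w\in\SW$. Then $\Inv(w)\subset\Phi(\fu)$. Intervals $[v,w]$ are taken in
$\SW$, and we put $P_w(t)=\sum_{x\in[e,w]}t^{l(x)}$. The longest element of
$W_Sw$ is $\hw=w_Sw$. It has length $|\Phi_S^+|+l(w)$, and
\begin{equation}\label{E:saturated}
\{y\in W\mid y\le\hw\}=W_S\,[e,w].
\end{equation}
In particular, this set is stable under left multiplication by $W_S$.

\subsection{\it Kostant modules.}\label{SS:KL}
Fix an integral weight $\mu$ with $\mu+\rho$ regular and anti-dominant. For
$w\in\SW$, let $L_w$ and $F_w$ be the simple modules of highest weight
$\hw(\mu+\rho)-\rho$ for $\fg$ and $\fm$, respectively. The $L_w$ are the
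simple objects of the block $\O_S^{\reg}$. By definition, $L_w$ is a
\emph{Kostant module} if there is an interval $[v,w]$ such that, for all $i$,
$$
H^i(\fu,L_w)\simeq\bigoplus_{x\in[v,w],\ l(x)=l(w)-i}F_x .
$$

The Kazhdan-Lusztig theorem for $\O_S$ (see \cite{CC,Deo}) says that
$H^i(\fu,L_w)$ is a direct sum of modules $F_x$, with multiplicities given by
$$
\sum_{i\ge0}\,[H^i(\fu,L_w):F_x]\;q^{(l(w)-l(x)-i)/2}=P_{w_Sx,\hw}(q).
$$
The Kazhdan-Lusztig polynomial $P_{y,\hw}$ has constant term $1$ if
$y\le\hw$ and is zero otherwise, and it depends only on the coset $W_Sy$
\cite{KL}. Hence $L_w$ is a Kostant module if and only if $P_{y,\hw}=1$ for
all $y\le\hw$.

\subsection{\it The Carrell-Peterson criterion.}\label{SS:CP}
This criterion \cite{Car} states that, for an element $v$ of any Weyl group,
the following conditions are equivalent:
\begin{itemize}
\item[(1)] $P_{y,v}=1$ for all $y\le v$;
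\item[(2)] the polynomial $\sum_{y\le v}t^{l(y)}$ is palindromic;
\item[(3)] for each $y\le v$, exactly $l(v)$ positive roots $\b$ satisfy
$s_\b y\le v$.
\end{itemize}
Take $v=\hw$. By \eqref{E:saturated}, the polynomial in (2) is $P_w(t)$ times
the length generating function of $W_S$, which is palindromic. We obtain the
only facts about Kostant modules that will be used.

\begin{prop}
Let $w\in\SW$.
\begin{itemize}
\item[(a)] $L_w$ is a Kostant module if and only if $P_w(t)$ is palindromic.
\item[(b)] If $L_w$ is a Kostant module and $y\le\hw$, then exactly $l(w)$
roots $\b\in\Phi(\fu)$ satisfy $s_\b y\le\hw$.
\end{itemize}
\end{prop}

Indeed, (b) follows from (3) after discarding the roots of $\Phi_S^+$, all of
which satisfy $s_\b y\le\hw$ by \eqref{E:saturated}.

\section{From Subdiagrams to Kostant Modules}\label{S:Standard}

\subsection{}\label{SS:standard}
In this section we prove the easy half of the classification. Call
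$I\subset\Delta$ \emph{admissible} if it is empty, or is connected and
contains $\a$. Put $K=I\cap S$ and
$$
\phi(I)=w_Kw_I .
$$
This is the greatest element of ${}^KW_I=\SW\cap W_I$. The modules
$L_{\phi(I)}$ are the standard Kostant modules of \cite{BH}.

\begin{prop}
For admissible $I$, the modules $L_{\phi(I)}$ are pairwise non-isomorphic
Kostant modules.
\end{prop}

\begin{proof}
Every element below $\phi(I)$ lies in $W_I$, so $[e,\phi(I)]={}^KW_I$. Hence
$P_{\phi(I)}(t)$ is the quotient of the length generating functions of $W_I$
and $W_K$. Both are palindromic, so Proposition~\ref{SS:CP}(a) applies.
Next, $\Inv(\phi(I))=\Phi_I\cap\Phi(\fu)$. If $I\ne\varnothing$, this set
contains the root $\sum_{\g\in I}\g$. So in all cases $I$ is the union of the
supports of the inversions of $\phi(I)$, and $\phi(I)$ determines $I$.
\end{proof}

\section{Roots of Degree One}\label{S:Roots}

\subsection{}
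In this section we prove two lemmas. The first, which concerns only the root
system, produces pairs of orthogonal roots. The second shows how such pairs
force new inversions.

\subsection{\it Orthogonal pairs.}\label{SS:roots}

\begin{lem}
Let $\theta$ be a root of degree one, and put $K=S\cap\supp\theta$.
\begin{itemize}
\item[(a)] $\theta\in W_K\,\a$.
\item[(b)] If $\g\in K$ and $(\theta,\g)=-1$, then there is a root $\zeta$ of
degree one such that $(\zeta,\theta)=0$, $(\zeta,\g)=1$, and $\theta-\zeta$ is
a sum of roots in $\Phi_S^+$.
\end{itemize}
\end{lem}

\begin{proof}
If $\b\ne\a$ is a root of degree one, then $(\b,\b-\a)\ge1$. So some simple
root $\g'$ occurring in $\b-\a$ has $(\b,\g')=1$, and $s_{\g'}\b=\b-\g'$ is
again a root of degree one. Starting from $\theta$ and repeating this step, we
reach $\a$ by reflections in roots of $K$. This proves (a).

The root $\g$ of (b) is subtracted at some step, say from the root $\b$. Then
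$(\b,\g)=1$, and we can write
$$
\theta-\b=\sigma_1+\dots+\sigma_k\qquad\text{with }\sigma_i\in\Phi_S^+ .
$$
Take $k$ as small as possible. Then $(\sigma_i,\sigma_j)\ge0$ for all $i,j$,
since otherwise $\sigma_i+\sigma_j$ would be a root. As $\theta$ and $\b$ have
the same length,
$$
2k\le(\theta-\b,\theta-\b)=2(\theta,\theta-\b)
=2\sum_i(\theta,\sigma_i)\le2k .
$$
Therefore the $\sigma_i$ are pairwise orthogonal, and $(\theta,\sigma_i)=1$
for all $i$. The integers $(\sigma_i,\g)$ are at least $-1$ and have sum
$(\theta-\b,\g)=-2$. After renumbering we may thus assume that
$(\sigma_1,\g)=(\sigma_2,\g)=-1$. The root
$\zeta=s_{\sigma_1}s_{\sigma_2}\theta=\theta-\sigma_1-\sigma_2$ has the
required properties.
\end{proof}

\subsection{\it Counting edges.}\label{SS:count}

\begin{lem}
Let $L_w$ be a Kostant module and let $\eta\in\Inv(w)$ have degree one. If
$\d\in\Phi(\fu)$ is orthogonal to $\eta$ and $s_\d s_\eta w\le\hw$, then
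$\d\in\Inv(w)$.
\end{lem}

\begin{proof}
Put $y=s_\eta w<w$ and $R=\{\b\in\Phi(\fu)\mid s_\b y\le\hw\}$. Define an
involution $f$ of $\Phi(\fu)$ by
$$
f(\b)=\begin{cases}s_\eta\b&\text{if $s_\eta\b\in\Phi(\fu)$},\\
\b&\text{otherwise}.\end{cases}
$$
We claim that $f(\b)\in R$ for every $\b\in\Inv(w)$. In the first case of the
definition, $(y\rho,f(\b))=(w\rho,\b)<0$, so $s_{f(\b)}y<y$ by
\eqref{E:down}. In the second case $1\le\deg\b\le(\b,\eta)$, which leaves two
possibilities. Either $\b=\eta$, and then $s_\b y=w$. Or
$\deg\b=(\b,\eta)=1$, and then $\b-\eta\in\Phi_S$ and
$s_\b y=s_{\b-\eta}\,(s_\b w)\le\hw$ by \eqref{E:saturated}. This proves the
claim.

By Proposition~\ref{SS:CP}(b), $|R|=l(w)=|\Inv(w)|$. Hence $R=f(\Inv(w))$.
Since $\d\in R$ and $f(\d)=\d$, the lemma follows.
\end{proof}

\section{The Classification}\label{S:Main}

\subsection{}\label{SS:main}
We can now prove the theorem of Boe and Hunziker.

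\begin{thm}
Let $\fg$ be simply laced and let $S=\Delta\smallsetminus\{\a\}$. Then
$I\mapsto L_{\phi(I)}$ is a bijection from the set consisting of the empty
subdiagram and the connected subdiagrams of $\D$ containing $\a$ onto the set
of Kostant modules in $\O_S^{\reg}$.
\end{thm}

\begin{proof}
By Proposition~\ref{SS:standard}, only surjectivity remains. Since
$e=\phi(\varnothing)$, let $L_w$ be a Kostant module with $w\ne e$. Then
$\Inv(w)$ contains a simple root, which must be $\a$. Choose $\theta$ of
greatest height among the roots of degree one in $\Inv(w)$, and put
$$
I=\supp\theta,\qquad K=I\cap S,\qquad \phi=\phi(I).
$$
The set $I$ is admissible. We show that $w=\phi$.

\smallskip
\emph{Step 1: $(\theta,\g)\ge0$ for all $\g\in K$.}
Suppose that $(\theta,\g)=-1$, and take $\zeta$ as in
Lemma~\ref{SS:roots}(b). Then
$$
\d=s_\g\theta=\theta+\g\qquad\text{and}\qquad\eta=s_\g\zeta=\zeta-\g
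$$
are orthogonal roots of degree one. Since $w\rho$ pairs positively with
$\Phi_S^+$, we have $(w\rho,\eta)<(w\rho,\zeta)<(w\rho,\theta)<0$. Thus
$\eta,\zeta\in\Inv(w)$. Moreover $(s_\zeta w\rho,\theta)=(w\rho,\theta)<0$, so
$s_\theta s_\zeta w<s_\zeta w<w$ by \eqref{E:down}. The root
$\sigma=s_\theta s_\zeta\g=\g+\theta-\zeta$ has degree zero, and so
\eqref{E:saturated} gives
$$
s_\d s_\eta w=s_\g s_\theta s_\zeta s_\g w
=s_\g s_\sigma\,(s_\theta s_\zeta w)\le\hw .
$$
By Lemma~\ref{SS:count}, $\theta+\g\in\Inv(w)$. This contradicts the choice
of $\theta$.

\smallskip
\emph{Step 2: $w=\phi u$ with $u\in{}^IW$.}
The orbit $W_K\a$ has exactly one element that is dominant for $K$. As
$(\a,\g)\le0$ for $\g\in K$, this element is $w_K\a$. By Step~1 and
Lemma~\ref{SS:roots}(a), we conclude that $\theta=w_K\a$. Therefore
$$
(w_Kw\rho,\a)=(w\rho,\theta)<0,\qquad
(w_Kw\rho,\g)=(w\rho,w_K\g)<0\quad(\g\in K).
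$$
Since $w_I(I)=-I$, the element $u=w_Iw_Kw$ lies in ${}^IW$, and $w=\phi u$.

\smallskip
\emph{Step 3: $u=e$.}
The only element of length one in $\SW$ is $s_\a$. By
Proposition~\ref{SS:CP}(a), $[e,w]$ therefore has only one element of length
$l(w)-1$. We check that $s_\theta w$ is this element.

We have $\phi^{-1}\theta=w_I\a=-\a'$ for some $\a'\in I$. Hence
$s_\theta\phi=\phi s_{\a'}$ is an element of $W_I$ of length $l(\phi)-1$, and
$s_\theta w=(s_\theta\phi)u$ has length $l(w)-1$. In particular
$s_\theta w<w$. For $\g\in S$, the root $s_\theta\g$ is $\g$, $\g-\theta$ or
$\g+\theta$. Each of these pairs positively with $w\rho$; for the last one
this is by the choice of $\theta$. Hence $s_\theta w\in\SW$.

If $u\ne e$, take a simple reflection $s$ with $us<u$. Then $us\in{}^IW$, so
$ws=\phi\,(us)$ has length $l(w)-1$, and consequently lies in $[e,w]$. But
$ws\ne s_\theta w$, because these elements belong to the distinct cosets
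$W_Ius$ and $W_Iu$. This contradiction shows that $u=e$, and so $w=\phi(I)$.
\end{proof}

\subsection{\it Examples.}
Steps 1 and 3 exclude different elements, as two small cases show.

\begin{ex}
Let $(\Phi,\Phi_S)$ have type $(D_4,A_3)$, with $\a=\e_1-\e_2$, and let $w$ be
the element of length five in $\SW$. Then
$P_w(t)=1+t+t^2+2t^3+t^4+t^5$, so $w$ covers only one element of $\SW$. Its
inversions are all roots of $\fu$ except $\e_1+\e_2$. Here $\theta=\e_1+\e_3$
has full support, and $(\theta,\g)=-1$ for $\g=\e_2-\e_3$. In Step~1 we find
$\zeta=\e_1-\e_3$, $\eta=\a$ and $\d=\e_1+\e_2\notin\Inv(w)$. Thus $L_w$ is
not a Kostant module.
\end{ex}

\begin{ex}
Let $(\Phi,\Phi_S)$ have type $(A_3,A_1\times A_1)$, with simple roots
$a,b,c$ and $\a=b$ the middle node. For $w=s_bs_as_c$ we have
$\Inv(w)=\{b,\,a+b,\,b+c\}$. Taking $\theta=a+b$ gives $I=\{a,b\}$, and the
conclusions of Steps 1 and 2 hold with $\phi=s_bs_a$ and $u=s_c$. Step~3
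produces the two elements $s_bs_c$ and $s_bs_a$ covered by $w$. Again $L_w$ is
not a Kostant module.
\end{ex}

\subsection{\it Schubert varieties and Hermitian symmetric pairs.}
Let $G$ be a connected group with Lie algebra $\fg$, and let $B\subset P$ be
the subgroups corresponding to $\Phi^+$ and $\fp$. The Schubert variety
$Y_w=\overline{Bw^{-1}P/P}$ is rationally smooth exactly when $P_{y,\hw}=1$
for all $y\le\hw$ \cite{KL,Deo}. Also, $Y_{\phi(I)}$ is the orbit of the base
point under the standard parabolic subgroup defined by $I$. So the theorem
shows that every rationally smooth Schubert variety in $G/P$ is homogeneous,
and in particular smooth, without appeal to Peterson's theorem.

In \cite[Section~7]{BH}, the Kostant modules in all blocks for Hermitian
symmetric pairs are obtained from Theorem~\ref{SS:main} by means of simply
laced covers and the work of Enright and Shelton. That deduction needs no
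change, and its starting point is now free of machine computation.

\begin{rem}
The hypothesis that $\fg$ is simply laced enters through the bound on inner
products in Section~\ref{SS:notation}, and it cannot be dropped. In type $B_2$
the poset $\SW$ is a chain of four elements. All four simple modules are then
Kostant modules, but there are only three admissible subdiagrams.
\end{rem}

\end{document}
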